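\documentclass[twoside]{amsart}
\usepackage{amssymb}

\newtheorem{theoremmain}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\lb}{[\![}
\newcommand{\rb}{]\!]}

\title{The exact growth of the index of Hecke algebras at 2 and 3}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hecke algebras, congruences, overconvergent modular forms}
\subjclass[2020]{11F33 (primary), 11F85 (secondary)}

\begin{document}

\begin{abstract}
For $p=2$ and $p=3$ we give an exact formula for the $p$-part of the index of the Hecke algebra in its normalization, in every weight and every $p$-power level with primitive character. In level $1$ we show that the $2$-adic valuation of the index is $k^2/72+O(k\log k)$ when the weight $k$ is a power of $2$, and that no weights divisible by $4$ give slower growth.
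\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

The index of a Hecke algebra $\TT$ in its normalization $\widetilde{\TT}$ measures the congruences among the eigenforms in a space of cusp forms. Jochnowitz \cite{Jo} showed that it becomes highly divisible as the weight $k$ grows. Answering a question of Serre, Calegari and Emerton \cite[Thm.~2.1]{CE} proved that its $p$-adic valuation grows at least linearly with $k$. This leaves the problem of finding the true size of the valuation. Deligne's bound on Fourier coefficients gives $O(k^2\log k)$, and we know of no earlier family of weights with matching upper and lower bounds.

Our first theorem solves the problem completely for primitive characters of $2$-power or $3$-power conductor. Write $\TT_k(N,\chi)$ for the $\ZZ[\chi]$-algebra generated by all Hecke operators $T_j$ on $S_k(N,\chi)$, including those with $(j,N)>1$.

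\begin{theoremmain}\label{thm-wild}
Let $p\in\{2,3\}$ and $N=p^n$ with $n\ge2$. Let $k\ge 2$, let $\chi$ be a primitive character modulo $N$ with $\chi(-1)=(-1)^k$, and put $d=\dim S_k(N,\chi)$ and $\TT=\TT_k(N,\chi)$. Let $w$ be a uniformizer of $\ZZ_p[\chi]$ if $N\ne4$, and let $w=4$ if $N=4$. Then
$$(\widetilde{\TT}/\TT)\otimes\ZZ_p\cong\bigoplus_{j=0}^{d-1}\ZZ_p[\chi]/(w^j).$$
In particular, $v_p[\widetilde{\TT}:\TT]$ equals $d(d-1)/2$ if $N\neq4$, and $d(d-1)$ if $N=4$.
\end{theoremmain}

The second theorem concerns the Hecke algebra $\TT_k$ of $S_k=S_k(\mathrm{SL}_2(\ZZ))$.

\begin{theoremmain}\label{thm-one}
If $k$ is a power of $2$, then
$$v_2[\widetilde{\TT}_k:\TT_k]=\frac{k^2}{72}+O(k\log k).$$
The corresponding lower bound holds for all $k$ divisible by $4$. Hence the lower limit of $v_2[\widetilde{\TT}_k:\TT_k]/k^2$ over these weights is exactly $1/72$.
\end{theoremmain}

We do not prove the upper bound in Theorem \ref{thm-one} for other weights, and we prove nothing for $p\ge5$.

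Both proofs expand the eigenforms in a parameter on a modular curve of genus zero. We find a disc on which the normalized eigenforms are uniformly bounded, and this forces congruences. We then show that suitably rescaled eigenforms have independent reductions, and this rules out any further congruences.

Section \ref{sec-prelim} fixes notation and recalls results of Buzzard and Kilford \cite{BK} and of Roe \cite{Roe} on the Eisenstein family. In Section \ref{sec-red} we compute the reduction of each eigenvector of $U$ near the boundary of weight space. The main point is that its linear term never vanishes. Theorem \ref{thm-wild} follows in Section \ref{sec-wild}.

In level $1$ the relevant determinants are no longer units. Section \ref{sec-tri} replaces the reduction argument by an explicit triangularization of $U$ in characteristic zero. We use it to bound the eigenforms in Section \ref{sec-bound}, and to prove Theorem \ref{thm-one} in Section \ref{sec-one}. Section \ref{sec-other} discusses related results.

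\section{Preliminaries}\label{sec-prelim}

We identify modular forms with their $q$-expansions and fix an embedding $\overline{\QQ}\to\overline{\QQ}_p$. Let $v=v_p$ satisfy $v(p)=1$. The $j$th coefficient of a power series $\psi$ is written $\psi_j$. The operators
$$U\Big(\sum a_jq^j\Big)=\sum a_{pj}q^j,\qquad V\Big(\sum a_jq^j\Big)=\sum a_jq^{pj}$$
satisfy $U(FV(G))=GU(F)$.

Let $K$ be a finite extension of $\QQ_p$, with integers $\OO$, maximal ideal $\mm$ and residue field $\FF$. A bar denotes reduction modulo $\mm$. Put
$$r=r(X)=\sum_{i\ge0}X^{p^i}\in\FF\lb X\rb,\qquad\text{so that } r-r^p=X.$$

Let $\kappa\colon\ZZ_p^\times\to\OO^\times$ be a continuous character with $\kappa(-1)=1$. Let $E\in1+q\OO\lb q\rb$ be the $p$-adic Eisenstein series of weight $\kappa$ with $U(E)=E$. For $p=2$, let $A=1+24q+\cdots$ be the Eisenstein series of weight $2$ and level $2$, and set
$$w=\kappa(5)-1,\quad Q=8,\quad y=\frac{A/V(A)-1}{24},\quad h(y)=\frac{y(1+8y)}{(1+24y)^2}.$$
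For $p=3$, let $A=\sum_{a,b\in\ZZ}q^{a^2+ab+b^2}$, and set
$$w=\kappa(4)-1,\quad Q=3,\quad y=\frac{A/V(A)-1}{6},\quad h(y)=\frac{y(1+3y+9y^2)}{(1+6y)^3}.$$
In both cases $y\in q+q^2\ZZ\lb q\rb$ and $h(y)/y\in1+Qy\ZZ\lb Qy\rb$. Until the end of Section \ref{sec-wild} we assume that $|Q|<|w|<1$.

The next result is proved in \cite{BK} for $p=2$, and in \cite[Lemma 2.4, Cor.~4.3, Lemma 5.1]{Roe} for $p=3$.

\begin{proposition}\label{prop-input}
\begin{enumerate}
\item We have $U(y^{pj})=h(y)^j$, and $U(y^j)=0$ if $p\nmid j$.
\item We have $E/V(E)=g(wy)$ for some $g\in\OO\lb X\rb$, with
$$\bar g=\begin{cases}X^{-1}r(X)&\text{if }p=2,\\
1-X^{-1}r(X^3)+X^{-2}\big(r(X^3)^2-r(X^3)\big)&\text{if }p=3.\end{cases}$$
\end{enumerate}
\end{proposition}

The overconvergent forms of weight $\kappa$ and tame level $1$ are the products $E\varphi(y)$ in which $\varphi$ has radius of convergence greater than $1$. If $\kappa(a)=a^k\chi(a)$ with $\chi$ of conductor $p^n$, they include the classical space $M_k(p^n,\chi)$. See \cite[\S2]{CM}, and \cite{BK} and \cite[\S6]{Roe} for the parameter $y$.

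\section{Reduction of eigenvectors near the boundary of weight space}\label{sec-red}

Put $X=wy$, $Y=wh(y)$ and $\lambda=w^{p-1}$. Since $|Q|<|w|$, we have $Y\in X+\mm X^2\OO\lb X\rb$. For $\psi\in\OO\lb X\rb$ define
$$\LL\psi=\sum_j(g\psi)_{pj}X^j,\qquad \UU\psi=\sum_j(\LL\psi)_j\lambda^jY^j.$$
Proposition \ref{prop-input} gives $U(E\psi(X))=E\cdot(\UU\psi)(X)$. We have $\OO\lb Y\rb=\OO\lb X\rb$ and $\bar Y=X$. So whenever $\beta^{-1}\UU\psi$ is integral, every $(\LL\psi)_j\lambda^j/\beta$ is integral, and
\begin{equation}\label{eq-red}
\overline{\beta^{-1}\UU\psi}=\sum_j\overline{(\LL\psi)_j\lambda^j/\beta}\;X^j .
\end{equation}
The right side is a polynomial, because $v(\lambda)>0$.

The first assertion of the following lemma is the degree argument of \cite{BK} and \cite[Lemma 7.3]{Roe}. The second is what controls the normalization of eigenforms.

\begin{lemma}\label{lem-H}
The reduction $\bar\LL$ restricts to an isomorphism $\FF[X]\to\FF[r]$ that preserves degrees. For $i\ge1$, the polynomial $H_i=-\bar\LL^{-1}(r^i)$ satisfies $H_i\equiv X\pmod{X^2}$.
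\end{lemma}
\begin{proof}
The formula for $\bar g$ gives $\bar\LL(1)=1$ and $\bar\LL(X)=-r$. When $p=3$ it also gives $\bar\LL(X^2)=r^2-r$. Moreover $\bar\LL(X^p\psi)=(r-r^p)\bar\LL(\psi)$. Hence $\bar\LL(X^j)$ is a polynomial in $r$ of degree $j$.

These polynomials vanish at $r=0$ for $j\ge1$, and at $r=1$ for $j\ge2$. Thus for $\psi\in\FF[X]$, the values of $\bar\LL\psi$ at $r=0$ and $r=1$ are $\psi_0$ and $\psi_0-\psi_1$. For $\psi=H_i$ these values are $0$ and $-1$.
\end{proof}

\begin{proposition}\label{prop-eigen}
Suppose that $\psi\in X\OO\lb X\rb$ has nonzero reduction and that $\UU\psi=\alpha\psi$ with $\alpha\ne0$. Then there is an integer $i\ge1$ such that $v(\alpha)=iv(\lambda)$ and $\bar\psi\in\FF^\times H_i$. Two such eigenvectors with the same $i$ are proportional.
\end{proposition}
\begin{proof}
By \eqref{eq-red} with $\beta=\alpha$, the series $\bar\psi$ is a polynomial. Let $i\ge1$ be its degree. Then $v(\alpha)=v((\LL\psi)_i)+iv(\lambda)$. For $j<i$ we get
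$$v((\LL\psi)_j)\ge v(\alpha)-jv(\lambda)>0.$$
So $\bar\LL\bar\psi$ is a polynomial in $r$ of degree $i$ that vanishes to order at least $i$ at the origin. It is therefore a nonzero multiple of $r^i$. This identifies $\bar\psi$ and shows that $(\LL\psi)_i$ is a unit.

Suppose that $\psi'$ is an independent eigenvector, with eigenvalue $\alpha'$ of the same valuation. Extend $\psi$ to a basis $\psi,\xi$ of $(K\psi+K\psi')\cap\OO\lb X\rb$. Then $\bar\psi$ and $\bar\xi$ are independent, and $\UU\xi=\alpha'\xi+\beta\psi$ for some $\beta\in\OO$.

If $v(\beta)<iv(\lambda)$, then $\beta^{-1}\UU\xi$ reduces to $\bar\psi$. This is impossible, since by \eqref{eq-red} its reduction has degree less than $i$. So $\UU\xi/\alpha'$ is integral, and it reduces to $\bar\xi$ plus a multiple of $\bar\psi$. Now \eqref{eq-red} shows that $\bar\xi$ has degree at most $i$, and integrality shows that $\bar\LL\bar\xi$ vanishes to order at least $i$. Hence $\bar\xi\in\FF H_i$, a contradiction.
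\end{proof}

\section{The Hecke algebra for a primitive character}\label{sec-wild}

Let $N$, $k$ and $\chi$ be as in Theorem \ref{thm-wild}, and take $\kappa(a)=a^k\chi(a)$. Then $v(w)=2^{3-n}$ for $p=2$, and $v(w)=3^{2-n}/2$ for $p=3$. So $|Q|<|w|<1$, and $w$ agrees up to a unit with the element named in the theorem. The dimension formula of \cite{CO} gives $d+1=(k-1)p^{n-1}(p+1)/12$, which says that
\begin{equation}\label{eq-dim}
(d+1)v(\lambda)=k-1.
\end{equation}

\begin{proposition}\label{prop-classical}
The normalized eigenforms in $S_k(N,\chi)$ have coefficients in $\OO=\ZZ_p[\chi]$. They can be numbered $f_1,\dots,f_d$ so that
$$f_i=w^{-1}E\,\Psi_i(wy),\qquad\Psi_i\in\OO\lb X\rb,\qquad\bar\Psi_i=H_i.$$
\end{proposition}
\begin{proof}
Since $\chi$ is primitive, all $d$ eigenforms are new. Their $U$-eigenvalues $\alpha$ are algebraic integers of complex absolute value $p^{(k-1)/2}$ \cite[Thm.~4.6.17]{Mi}, so $v(\alpha)\le k-1$. Add to them the Eisenstein series
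$$\sum_{j\ge1}\sum_{a\mid j}\chi(j/a)a^{k-1}q^j,$$
which has no constant term and has $U$-eigenvalue $p^{k-1}$. For the moment let $K$ contain the coefficients of all these $d+1$ forms.

Write one of them as $E\varphi(y)$, and let $\rho>1$ be the radius of convergence of $\varphi$. We have $\alpha\varphi(y)=U(g(wy)\varphi(y))$, and $h$ preserves every disc about $0$ of radius less than $|Q|^{-1}$. Proposition \ref{prop-input} therefore gives
$$\rho\ge\min\big(\rho^p,|w|^{-p},|Q|^{-1}\big).$$
This forces $\rho>|w|^{-1}$. So $\varphi$ has bounded coefficients as a series in $X$, and a multiple of it satisfies the hypotheses of Proposition \ref{prop-eigen}.

The $d+1$ forms thus receive distinct positive integers $i$. By \eqref{eq-dim} these are at most $d+1$, and the Eisenstein series receives $d+1$. So the cusp forms receive $1,\dots,d$. By Lemma \ref{lem-H}, an integral eigenvector with nonzero reduction has a unit as its coefficient of $X$. Scaling this coefficient to $1$ gives $\Psi_i$.

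Finally, a Galois conjugate of $f_i$ over $\QQ_p(\chi)$ is a normalized eigenform in the same space with the same slope. It therefore equals $f_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-wild}]
Let $\OO=\ZZ_p[\chi]=\ZZ[\chi]\otimes\ZZ_p$. The eigenforms identify $\widetilde{\TT}\otimes\ZZ_p$ with $\OO^d$. Under this identification, $\TT\otimes\ZZ_p$ is the $\OO$-span of the vectors $(a_j(f_i))_i$ for $j\ge1$.

The change of basis between the $q^j$ and the $Ey^j$ is unitriangular over $\OO$. So the same module is spanned by the vectors $w^{j-1}b_j$, where $b_j=((\Psi_i)_j)_i\in\OO^d$. Since $H_i$ has degree $i$, the matrix with columns $b_1,\dots,b_d$ is triangular and invertible modulo $\mm$. These vectors therefore form a basis of $\OO^d$. For $j>d$ the vector $w^{j-1}b_j$ lies in $w^d\OO^d$, so it is redundant. We conclude that
$$\TT\otimes\ZZ_p=\bigoplus_{j=1}^dw^{j-1}\OO b_j.$$
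The formula for the index follows because $\OO$ has residue field $\FF_p$.
\end{proof}

For example, let $N=4$ and $k=7$. Then $d=2$, and $U$ has eigenvalues $2\pm2\sqrt{-15}$. The order $\TT=\ZZ[2\sqrt{-15}]$ has index $4$ in the maximal order.

\section{A triangular form for $U$ in level 2}\label{sec-tri}

From now on $p=2$. Set
$$t=\frac{\Delta(q^2)}{\Delta(q)},\qquad x=16t,\qquad z=256t,\qquad\Theta=\prod_{j\ge1}\frac{(1-q^j)^{16}}{(1-q^{2j})^8}.$$
With $E_4$ the usual Eisenstein series of level $1$, we have the classical identities
$$E_4=\Theta(1+z),\quad V(E_4)=\Theta(1+x),\quad\Delta=\Theta^3t,\quad V(\Delta)=\Theta^3t^2.$$
Thus $J=256\Delta/E_4^3$ satisfies $J=z/(1+z)^3$ and $V(J)=x^2/(1+x)^3$. For $m$ an integer or an indeterminate, define $L_m$ by
$$U\big(\Theta^m\psi(x)\big)=\Theta^m\cdot(L_m\psi)(z).$$

\begin{lemma}\label{lem-L}
We have $L_m(x^2\psi)=zL_{m-3}\psi$, and $L_m(x^l)$ vanishes to order at least $l/2$. If $m\in\ZZ$, then $2L_m$ maps $\ZZ_2\lb x\rb$ into $\ZZ_2\lb z\rb$.
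\end{lemma}
\begin{proof}
The first claim follows from $\Theta^3x^2=V(\Theta^3z)$, and the second from the definition of $U$.

Put $Z=V(z)$. The equation $Z/(1+Z)^3=x^2/(1+x)^3$ shows that $Z\in x^2+x^3\ZZ\lb x\rb$. So $\ZZ_2\lb x\rb$ is free of rank $2$ over $\ZZ_2\lb Z\rb$. The trace of this extension is $F(q)\mapsto F(q)+F(-q)$, which is $2VU$. Hence $2(L_m\psi)(Z)$ is the trace of $(\Theta/V(\Theta))^m\psi$. This is integral, because $\Theta/V(\Theta)=(1+Z)/(1+x)$ is a unit in $\ZZ_2\lb x\rb$.
\end{proof}

Write $(a)_l=a(a+1)\cdots(a+l-1)$. We need a cubic transformation due to Bailey \cite{Ba}.

\begin{lemma}\label{lem-bailey}
Let $b,c$ be indeterminates and $a=b+c-\frac32$. Put
$$F_{b,c}(T)=\sum_{s\ge0}\frac{(a)_{3s}\,T^s}{4^ss!\,(b)_s(c)_s}.$$
Then
$$(1+x)^{-a}F_{b,c}\Big(\frac{x^2}{(1+x)^3}\Big)=\sum_{l\ge0}\frac{(a)_l(b-\frac12)_l(c-\frac12)_l}{l!\,(2b-1)_l(2c-1)_l}(-4x)^l.$$
\end{lemma}
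\begin{proof}
The coefficient of $x^l$ on the left is
$$\frac{(-1)^l(a)_l}{l!}\;{}_3F_2\big(-\tfrac l2,\tfrac{1-l}2,a+l;\,b,c;\,1\big).$$
This sum is terminating and balanced. The Pfaff--Saalsch\"utz formula evaluates it as $4^l(b-\frac12)_l(c-\frac12)_l/((2b-1)_l(2c-1)_l)$.
\end{proof}

For $n\ge1$ put $e_n=z^n(1+z)^{m-3n}$, so that $\Theta^me_n=E_4^mJ^n$. Define
\begin{align*}
P_n(x)&=\sum_{j=1}^nx^j\prod_{l=j}^{n-1}\frac{l(l+1-2n)(l+1+2n-2m)}{-4(l-n)(l+n-m)(l+\frac12-m)},\\
G_n(z)&=\sum_{s\ge0}\frac{(3n-m)_{3s}}{4^ss!\,(n+\frac12)_s(2n+1-m)_s}\,e_{n+s},\\
\delta_n&=2^{2n-1}\frac{(n+\frac12-m)_n(2n-m)_n}{(n)_n(3n+1-2m)_n}.
\end{align*}

\begin{proposition}\label{prop-tri}
Over $\QQ(m)$ we have $L_mP_n=\delta_nG_n$ and
\begin{equation}\label{eq-inv}
e_n=\sum_{s\ge0}\frac{(-1)^s(3n-m)_{3s}}{4^ss!\,(n+\frac12)_s(2n+s-m)_s}\,G_{n+s}.
\end{equation}
\end{proposition}
\begin{proof}
In Lemma \ref{lem-bailey} take $b=\frac32-\nu$ and $c=\frac32+\nu-m$, so that $a=\frac32-m$. Let $S(x)$ be $x$ times either side. The left side shows that
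$$\Theta^mS=V\big(E_4^mF_{b,c}(J)\big)\cdot V(J)^{1/2}.$$
This contains only odd powers of $q$, so $L_mS=0$.

Now let $\nu\to n$, and read off the coefficient $S_{l+1}$ from the right side. It contains the factor $(1-\nu)_l/(2-2\nu)_l$. The limit of this factor is
$$\frac{(n-1)!^2}{(2n-2)!}\ \text{ for }l=n-1,\qquad\frac{(-1)^{n-1}(n-1)!^2}{2(2n-2)!}\ \text{ for }l=2n-1,$$
and it is zero for $n\le l\le2n-2$. It follows that $S_{2n}/S_n=-\delta_n$. The ratios of consecutive terms then give
$$\frac{S}{S_n}=P_n-\delta_nx^{2n}\sum_{l\ge0}\frac{(3n-m)_l(n)_l(2n+\frac12-m)_l}{l!\,(2n)_l(4n+1-2m)_l}(-4x)^l.$$
Apply Lemma \ref{lem-bailey} to the last sum, with $b=n+\frac12$ and $c=2n+1-m$. We obtain $\Theta^mS/S_n=\Theta^mP_n(x)-\delta_nV(\Theta^mG_n(z))$. Applying $U$ proves the first claim.

Substitute the definition of $G_{n+s}$ in the right side of \eqref{eq-inv}, and put $B=2n-m$. The coefficient of $e_n$ is $1$. For $l\ge1$, the coefficient of $e_{n+l}$ is a multiple of
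$$\sum_{s=0}^l(-1)^s\binom ls\frac{B+2s}{(B+s)_{l+1}}.$$
The summand is $\Phi(s+1)-\Phi(s)$, where $\Phi(s)=(-1)^{s-1}\binom{l-1}{s-1}/(B+s)_l$. So the sum vanishes.
\end{proof}

We use these identities only modulo $z^{M+1}$, for integers $m\ge3M$ and for $n<m/2$. No denominator that is needed vanishes in this range, so the identities specialize. For $M<n<m/2$ they say that $L_mP_n\equiv0\pmod{z^{M+1}}$.

\begin{corollary}\label{cor-inverse}
There is an absolute constant $C$ with the following property. Let $3\le3M\le m\le k/4$, and let $\psi$ be a nonzero $\overline{\QQ}_2$-linear combination of $x,\dots,x^M$. Then
$$\min_{j\le M}v((L_m\psi)_j)\le\min_jv(\psi_j)+C\log k.$$
\end{corollary}
\begin{proof}
A product of $s$ consecutive nonzero integers of absolute value at most $k$ has valuation $s+O(\log k)$. For $a\in\frac12+\ZZ$ we have $v((a)_s)=-s$.

Apply these two facts to the coefficients of $P_n$ and to $\delta_n$ for $n\le M$, and to the coefficients in \eqref{eq-inv} for $n+s\le M$. In each case the linear terms cancel, and the valuation is $O(\log k)$. The change of basis between the $e_n$ and the $z^n$ is unitriangular over $\ZZ$. So Proposition \ref{prop-tri} writes the inverse of the $M\times M$ truncation of $L_m$ as a product of four matrices whose entries have valuation at least $-O(\log k)$.
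\end{proof}

\section{Overconvergence of eigenforms of level 1}\label{sec-bound}

Let $k=4m$ be large, and let $d=\dim S_k=\lfloor m/3\rfloor$. Fix the integer $R=\lceil C\log k\rceil+3$. For $f\in S_k$ write $f=\Theta^m\sum_{j\ge1}c_j(f)t^j$. If $f$ has integral $q$-expansion, then all the $c_j(f)$ are integral.

The forms $\Delta^jE_4^{m-3j}=256^{-j}\Theta^me_j$ with $1\le j\le d$ are a basis of the integral cusp forms. So $c_1,\dots,c_d$ are a basis of the dual lattice $\TT_k$. If $f_1,\dots,f_d$ are the normalized eigenforms, then $\TT_k$ has discriminant $\det(c_j(f_i))^2$. The different of a $2$-adic field of ramification index $e$ has valuation less than $1+v(e)$. So the discriminant of $\widetilde{\TT}_k$ has valuation $O(k\log k)$, and
\begin{equation}\label{eq-index}
v[\widetilde{\TT}_k:\TT_k]=v\big(\det(c_j(f_i))_{i,j\le d}\big)+O(k\log k).
\end{equation}
Row reduction of the $e_j$ also gives a basis of $\Theta^{-m}S_k$ of the form
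\begin{equation}\label{eq-echelon}
z^j+\sum_{d<l\le m}n_{lj}z^l,\qquad1\le j\le d,\quad n_{lj}\in\ZZ.
\end{equation}

Let $f$ be a normalized eigenform with $T_2f=af$. Choose a scalar $\rho$ such that $\rho f=\Theta^m\psi(x)$ with $\min_jv(\psi_j)=0$. Thus $\psi_j=\rho\,16^{-j}c_j(f)$, and taking $j=1$ shows that $v(\rho)\ge4$. Compare coefficients of $t^j$ in the equation $Uf=af-2^{k-1}Vf$. Since $k\ge12d$, we find
\begin{equation}\label{eq-eigen}
(L_m\psi)_j\equiv16^{-j}a\psi_j\pmod{2^{4d}}\qquad(j\le d).
\end{equation}
Put $\iota=\min(d,\lfloor v(a)/4\rfloor)$, with $\iota=d$ if $a=0$.

\begin{lemma}\label{lem-tails}
We have $v((L_m\psi)_j)\ge4(\iota-j)$ for $j\le\iota$, and $v(\psi_j)\ge4(j-\iota)-5$ for all $j$.
\end{lemma}
\begin{proof}
The first bound follows from \eqref{eq-eigen}. The second is trivial for $j\le\iota$. If $\iota<j\le d$, then $v(a)<4\iota+4$, and the bound follows from \eqref{eq-eigen} and the integrality of $2L_m$. For $l>d$, \eqref{eq-echelon} gives $\psi_l=\sum_{j\le d}16^{l-j}n_{lj}\psi_j$, so the bound holds there too.
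\end{proof}

\begin{proposition}\label{prop-bound}
Let $f$ be a normalized eigenform in $S_k$.
\begin{enumerate}
\item We have $v(c_j(f))\ge4j-17R$ for all $j$.
\item If $\iota+R\le d$, there is a $j$ with $|j-\iota|\le R$ and $v(c_j(f))\le4j+5R$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma \ref{lem-tails}, $v(\psi_j)\ge R$ for $j>\iota+R$.

(1) Suppose that also $v(\psi_j)\ge R$ for all $j\le4R$. Since some coefficient of $\psi$ is a unit, $M=\iota-3R$ is positive. We have $\psi\equiv x^{4R}\psi'\pmod{2^R}$, where $\psi'$ is an integral combination of $x,\dots,x^M$ with a unit coefficient. Lemma \ref{lem-L} gives
$$z^{2R}L_{m-6R}\psi'\equiv L_m\psi\pmod{2^{R-1}}.$$
Since $2R+M=\iota-R$, Lemma \ref{lem-tails} shows that $v((L_{m-6R}\psi')_j)\ge R-1$ for all $j\le M$. As $3M\le m-6R$, this contradicts Corollary \ref{cor-inverse}.

So $v(\psi_j)<R$ for some $j\le4R$. Because $c_j(f)$ is integral, we get $v(\rho)\le v(\psi_j)+4j<17R$. The claim now follows from the integrality of $\psi$.

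(2) Apply Corollary \ref{cor-inverse} to the truncation of $\psi$ in degree $\iota+R$. It gives $j\le\iota+R$ with $v((L_m\psi)_j)<R-1$. Lemma \ref{lem-tails} forces $j\ge\iota-R$. For large $k$ we have $R<4d$, so \eqref{eq-eigen} gives $v(\psi_j)<R+4j-v(a)\le5R$. Finally, $v(c_j(f))\le v(\psi_j)+4j$.
\end{proof}

\section{The Hecke algebra of level 1}\label{sec-one}

Suppose now that $k=4m$ is a large power of $2$. Put $u=64t=4x=z/4$, and set
$$P_n^*=4^nP_n(u/4),\qquad G_n^*=4^{-n}G_n(4u),\qquad D_n=16^n\delta_n.$$
Proposition \ref{prop-tri} becomes $U(\Theta^mP_n^*)=D_n\Theta^mG_n^*$, which we read modulo $u^{d+1}$.

\begin{lemma}\label{lem-val}
\begin{enumerate}
\item For $n<m/2$ we have $P_n^*\equiv u^n\pmod2$.
\item For $n\le d$ we have $G_n^*\equiv u^n\pmod{(2,u^{d+1})}$.
\item For $n\le d$ we have $v(D_n)=1+2v((3n)!/n!)$. This is strictly increasing in $n$, and equals $4n+O(\log k)$.
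\end{enumerate}
\end{lemma}
\begin{proof}
Since $m$ is a power of $2$, we have $v(l-m)=v(l)$ for $0<l<m$, and likewise with $2m$ in place of $m$.

(1) For $1\le s<n$, the coefficient of $u^{n-s}$ has valuation at least
$$s+v((n-s)_s)+v((n)_s)-v(s!)-v((2n-s)_s).$$
Now $s!$ divides $(n)_s$. The even factors of $(2n-s)_s$ are the numbers $2(n-l)$ with $1\le l\le s/2$, and each $n-l$ occurs in $(n-s)_s$. So the valuation is at least $s-\lfloor s/2\rfloor\ge1$.

(2) We have $4^{-j}e_j(4u)\equiv u^j\pmod 4$. For $s\ge1$ and $n+s\le d$, the coefficient of $4^{-n-s}e_{n+s}(4u)$ in $G_n^*$ has valuation
$$s+v((3n)_{3s})-v(s!)-v((2n+1)_s).$$
The factors of $(3n)_{3s}$ that are prime to $3$ form $s$ pairs of consecutive integers. They contribute at least $s\ge v(s!)$. The other factors include $3(n+l)$ for $1\le l\le s/2$, while the even factors of $(2n+1)_s$ are the numbers $2(n+l)$ in the same range. So the valuation is again at least $s-\lfloor s/2\rfloor$.

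(3) The definition gives $v(D_n)=5n-1+v((2n)_n)-v((n)_n)-v((3n+1)_n)$. This simplifies to the stated value by $v((2l)!)=l+v(l!)$. Successive values differ by $2v((3n+1)(3n+2))>0$.
\end{proof}

\begin{proposition}\label{prop-diag}
The eigenforms $f_1,\dots,f_d$ can be numbered so that $v(a_2(f_i))=v(D_i)$ and
\begin{equation}\label{eq-dominant}
v(c_j(f_i))-6j>v(c_i(f_i))-6i\qquad(j\le d,\ j\ne i).
\end{equation}
\end{proposition}
\begin{proof}
Divide forms by $\Theta^m$ and work modulo $u^{d+1}$. Let $\Lambda$ be the $\ZZ_2$-span of $u,\dots,u^d$, and let $W$ be the span of the $D_nG_n^*$ for $n\le d$. By Lemma \ref{lem-val}, the $G_n^*$ form a basis of $\Lambda$. Hence $W\supseteq D_d\Lambda$, where $v(D_d)=4m/3+O(\log k)$.

For $l<m/2$, the difference $u^l-P_l^*$ is twice an integral combination of the $P_n^*$ with $n<l$. So modulo $2W$, the operator $U$ sends $u^l$ to $D_lG_l^*$ if $l\le d$, and to $0$ if $d<l<m/2$. If $l\ge m/2$, then by Lemma \ref{lem-L} the coefficients of the image of $u^l$ have valuation at least $3l-1\ge3m/2-1$. For large $k$, this image also lies in $2W$.

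By \eqref{eq-echelon}, the space $\Theta^{-m}S_k$ has the basis $g_j=u^j+\sum_{l>d}4^{l-j}n_{lj}u^l$. The form $\Theta^mg_j$ has integral $q$-expansion. So the term $2^{k-1}V$ of $T_2$ sends $g_j$ into $2^{k-1-6d}\Lambda$, which lies in $2W$ for large $k$. Altogether
$$T_2g_j\equiv D_jG_j^*\pmod{2W}.$$
The matrix of $T_2$ in the basis $g_j$ is therefore $A_1DA_2$, where $D=\mathrm{diag}(D_n)$ and $A_1\equiv A_2\equiv1\pmod2$. Conjugating by $A_1$ turns it into $DB$, with $B=A_2A_1\equiv1\pmod2$.

Among the principal minors of $DB$ of a given size, the leading one has strictly the least valuation. By the Newton polygon, the eigenvalues $\alpha_i$ lie in $\ZZ_2$ and satisfy $v(\alpha_i)=v(D_i)$. Let $\xi\in\ZZ_2^d$ be a primitive eigenvector for $\alpha_i$. The equation $D_j(B\xi)_j=\alpha_i\xi_j$ shows that $\xi_j$ is even for $j>i$. It also shows that $(B\xi)_j$, and hence $\xi_j$, is even for $j<i$. So $A_1\xi$ is congruent modulo $2$ to the $i$th standard vector. As $A_1\xi$ is proportional to $(64^{-j}c_j(f_i))_j$, this proves \eqref{eq-dominant}.
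\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-one}]
For any large $k$ divisible by $4$, Proposition \ref{prop-bound}(1) gives
$$v\big(\det(c_j(f_i))\big)\ge\sum_{j=1}^d(4j-17R)=\frac{k^2}{72}+O(k\log k).$$
By \eqref{eq-index}, this is the required lower bound.

Now let $k$ be a large power of $2$. By \eqref{eq-dominant}, the diagonal term of the determinant has strictly the least valuation. So
$$v\big(\det(c_j(f_i))\big)=\sum_{i=1}^dv(c_i(f_i)).$$
The integer $\iota$ attached to $f_i$ is $i+O(\log k)$, by Proposition \ref{prop-diag} and Lemma \ref{lem-val}(3). Hence Proposition \ref{prop-bound}(2) applies for all but $O(\log k)$ values of $i$. With the $j$ that it provides, \eqref{eq-dominant} gives
$$v(c_i(f_i))\le v(c_j(f_i))+6(i-j)\le4i+O(\log k).$$
For each remaining $i$, comparison with $c_1(f_i)=1$ gives $v(c_i(f_i))\le6d$. Summing over $i$ yields the upper bound $2d^2+O(k\log k)=k^2/72+O(k\log k)$.
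\end{proof}

\section{Other Work}\label{sec-other}

Calegari and Stein \cite{CS} conjectured a formula for the $p$-part of the index in prime level $p$, for weights that are small compared with $p$. That range does not meet ours.

The slopes in Proposition \ref{prop-eigen} are due to Buzzard and Kilford \cite{BK} and to Roe \cite{Roe}. What we add is the reduction of the eigenvectors, together with its linear term. For $p=3$ the common difference of the slopes is $v(\lambda)=2v(w)$. This agrees with the matrix in \cite[\S7]{Roe} and with \eqref{eq-dim}, although the main theorem in the arXiv version of that paper is stated with $v(w)$.

Buzzard and Calegari \cite{BC} factored the $2$-adic $U$ operator in weight $0$ into triangular and diagonal matrices in the variable $64t$, and obtained the slopes $1+2v((3n)!/n!)$. Loeffler \cite{Lo} used this to describe the eigenfunctions of weight $0$. Section \ref{sec-one} adapts their method to the factorization in Proposition \ref{prop-tri}.

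\end{document}
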